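# The switching threshold of a triaxial ferromagnetic ellipsoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Côte, Courtès, Ferrière and Privat proved that the magnetization of a small ellipsoidal sample can be reversed if and only if the allowed field amplitude exceeds a threshold $U_c$. They computed $U_c$ for ellipsoids of revolution. We treat ellipsoids with three distinct axes. We show that $U_c$ increases strictly with the damping up to a finite critical value, and from there on equals the Stoner–Wohlfarth field exactly. We locate the critical damping within a factor $\sqrt2$ for every shape. Above it, we find the sharp asymptotics of the minimal switching time near the threshold. For arbitrary damping we give a max–min formula for $U_c$ and explicit bounds within a factor $3$. We also compute the weak-damping limit.

## 1. Introduction

A uniformly magnetized ellipsoid in an applied field $u(t)\in\mathbb R^3$ obeys the Landau–Lifshitz equation
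$$
\dot m=\alpha\big(H-(H\cdot m)m\big)-m\wedge H,\qquad H=u-Dm,\qquad m\in\mathbb S^2. \tag{1}
$$
Here $\alpha>0$ is the damping and $D=\operatorname{diag}(\gamma_1,\gamma_2,\gamma_3)$, with $\gamma_1\le\gamma_2\le\gamma_3$. Let $\mathcal T_U\in(0,\infty]$ be the minimal time needed to steer $e_1$ to $-e_1$ with $|u|\le U$, and let
$$U_c=U_c(\alpha)=\inf\{U:\mathcal T_U<\infty\}.$$
We write
$$
a=\gamma_2-\gamma_1,\quad b=\gamma_3-\gamma_1,\quad d=\gamma_3-\gamma_2,\quad c=\frac{\alpha}{\sqrt{1+\alpha^2}},\quad s=\frac1{\sqrt{1+\alpha^2}}.
$$

### Previous results

Building on Alouges and Beauchard [1], Côte, Courtès, Ferrière and Privat [4] proved the following.

* If $a>0$, then $U_c>0$, and $\mathcal T_U<\infty$ if and only if $U>U_c$. If $a=0$, then $U_c=0$.
* One has $U_{\rm stab}\le U_c\le a/2$ for an explicit constant $U_{\rm stab}$. As given in the January 2023 version of [4], $U_{\rm stab}$ is $O(\alpha^3)$ as $\alpha\to0$.
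* If $d=0$, then $U_c=ca/2$ and $\mathcal T_U=\pi s/\sqrt{U^2-U_c^2}$.

The case $d=0$ also appears in earlier work of Sun and Wang [8]. In that case $U_c$ reaches the classical Stoner–Wohlfarth field $a/2$ of [6] only in the limit $\alpha\to\infty$. For *static* fields and $d=0$, saturation at a finite damping is studied numerically in [7].

Wang, Yan, Lu and He [9] derive the Euler equations of the time-optimal problem and apply them to a particle without rotational symmetry. Bonnard, Cots, Privat and Trélat [3] view the problem as Zermelo navigation and classify extremals for rotationally symmetric currents. The different problem of minimizing the $L^2$ cost is studied in [2].

To my knowledge, neither the value of $U_c$ nor the rate at which $\mathcal T_U$ diverges had been determined for any triaxial ellipsoid.

### New results

From now on $\gamma_1<\gamma_2<\gamma_3$.

**Theorem A (exact threshold).** *There is a number $\alpha_*$ with*
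$$
\sqrt{\frac{\gamma_2-\gamma_1}{\gamma_3-\gamma_2}}<\alpha_*<\sqrt{\frac{2(\gamma_2-\gamma_1)}{\gamma_3-\gamma_2}}
$$
*such that $U_c$ is continuous and strictly increasing on $(0,\alpha_*]$, and*
$$
U_c(\alpha)=\frac{\gamma_2-\gamma_1}{2}\qquad\text{for all }\alpha\ge\alpha_*.
$$

Thus for $\alpha\ge\alpha_*$ no time-dependent pulse can switch below the Stoner–Wohlfarth field. For a flat sample with $d=200a$, this holds for every $\alpha\ge0.1$.

**Theorem B (arbitrary damping).**

1. *One has*
$$U_c=\sup_\Gamma\ \min_{m\in\Gamma}\ Dm\cdot(c\,n+s\,m\wedge n).$$
*Here $\Gamma$ ranges over the $C^1$ Jordan curves in $\mathbb S^2$ that separate $e_1$ from $-e_1$, and $n$ is the unit normal pointing to the side of $-e_1$.*

2. *For all values of the parameters,*
$$\tfrac13\min\{a,\,c\sqrt{ab}\}\le U_c\le\min\{a/2,\,c\sqrt{ab}\}.$$

3. *One has $\lim_{\alpha\to0}U_c/\alpha=\sup_{0<\ell<a}\Phi(\ell)$, where*
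$$
\Phi(\ell)=\sqrt\ell\;\frac{\int_0^{\pi/2}(a-\ell+d\sin^2t)\,w_\ell(t)\,\mathrm dt}{\int_0^{\pi/2}(a-\ell+d\sin^2t)^{1/2}\,w_\ell(t)\,\mathrm dt},\qquad
w_\ell(t)=\Big(1-\frac\ell a\cos^2t-\frac\ell b\sin^2t\Big)^{-1/2}.
$$

**Theorem C (minimal time).** *If $\alpha>\alpha_*$, then as $U\downarrow U_c=a/2$,*
$$
\mathcal T_U\sim\frac{\pi}{1+\alpha^2}\,\sqrt{\frac{\alpha^2bd-a^2}{abd}}\;\frac1{\sqrt{U-U_c}}.
$$

We do not obtain a closed formula for $\alpha_*$, or for $U_c$ when $\alpha<\alpha_*$. The divergence rate of $\mathcal T_U$ for $\alpha\le\alpha_*$ also remains open.

The proofs use closed curves that the magnetization cannot cross. The monotonicity argument is inspired by Duff's rotated vector fields [5], and Theorem B(3) uses the classical averaging idea. The bounds on $\alpha_*$ come from an exact computation along circles. From [4] we use only the first statement listed above.

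## 2. Barriers

### 2.1. Reduction

Adding a multiple of the identity to $D$ does not change (1), so we take $D=\operatorname{diag}(0,a,b)$. Let $J=m\wedge{}$ be the quarter-turn of $T_m\mathbb S^2$, and let $\nabla$ be the gradient on $\mathbb S^2$. Put
$$
E=am_2^2+bm_3^2,\qquad g=\tfrac12\nabla E=Dm-Em,\qquad X=X_\alpha=-c\,g+s\,Jg.
$$
Equation (1) reads $s\dot m=X+(c-sJ)u^\perp$, where $u^\perp$ is the tangential part of $u$. The map $c-sJ$ is a rotation. So in the time variable $t/s$, the solutions with $|u|\le U$ are exactly the Lipschitz curves with
$$|\dot m-X(m)|\le U\quad\text{a.e.}$$
We call these curves *admissible* and use this time variable throughout.

Since $|Dm|^2=aE+bd\,m_3^2\le bE$, we have
$$
|X|^2=|g|^2=\frac{a^2}4-\Big(E-\frac a2\Big)^2+bd\,m_3^2\ \le\ bE. \tag{2}
$$
The equilibria of $X$ are the six points $\pm e_i$. As $X\cdot\nabla E=-2c|g|^2$, every orbit converges to one of them. The basins $\mathcal B_\pm$ of $\pm e_1$ are open and contain $\{E<a,\ \pm m_1>0\}$. The half-turns about the coordinate axes preserve $X$.

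For $0<\ell<a$, put $C_\ell=\{E=\ell,\ m_1>0\}$. Let $P_\pm=(1,\pm1,0)/\sqrt2$, and let $A_\pm$ be the quarter of a great circle from $e_1$ to $\pm e_2$. By (2),
$$
|g|\ge a/2\ \text{ on } C_{a/2},\qquad |g|\le a/2\ \text{ on } A_\pm, \tag{3}
$$
in both cases with equality only at $P_\pm$.

**Lemma 1.** *Let $U>0$.*

*(a) Any two points in a component of $\{|g|<U\}$ can be joined by an admissible curve.*

*(b) The point $-e_1$ can be reached from every equilibrium other than $e_1$.*

*(c) Every point with $g\ne0$ is joined to an equilibrium by a path along which $|g|$ strictly decreases.*

*Proof.* (a) Follow a smooth path in the component slowly enough.

(b) By free motion and (a), every point can be steered to the limit of its orbit. From $\pm e_2$, move to a nearby point with $m_3=0$ and $m_1<0$. This point lies in $\mathcal B_-$. From $\pm e_3$, move to a nearby point outside $\mathcal B_+$ with $E<b$. Such points exist because the half-turn about $e_3$ exchanges $\mathcal B_+$ and $\mathcal B_-$. The orbit of this point converges to $-e_1$ or $\pm e_2$.

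(c) The number $|g|^2$ is the variance of $(0,a,b)$ under the weights $m_j^2$, and $E$ is the mean. Choose $i$ with $(D_{ii}-E)^2\le|g|^2$. Replace the weights by $(1-t)m_j^2+t\delta_{ij}$, keeping the signs of the coordinates. The variance becomes $(1-t)\big(|g|^2+t(D_{ii}-E)^2\big)$, which strictly decreases on $[0,1]$. ∎

Applying (a) along the great circle $m_3=0$ recovers the bound $U_c\le a/2$.

### 2.2. Coordinates adapted to the drift

On a curve with unit normal $n$, define
$$
W=-X\cdot n=c\,g\cdot n+s\,g\cdot Jn. \tag{4}
$$
Suppose $\Gamma$ is as in Theorem B(1) and $W>U$ on $\Gamma$. Near $\Gamma$, a local $C^1$ defining function with gradient along $n$ strictly decreases on admissible curves. So no admissible curve crosses $\Gamma$ towards $-e_1$. Hence
$$
U_c\ge\min_\Gamma W. \tag{5}
$$
The choice $\Gamma=C_{a/2}$ gives $U_c\ge ca/2$.

Parametrize $C_{a/2}$ by $\phi\in\mathbb T=\mathbb R/2\pi\mathbb Z$ in the direction of $Jg$, with $P_+$ at $\phi=0$. Each nonconstant orbit in $\mathcal B_+$ crosses $C_{a/2}$ exactly once, transversally. Therefore
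$$(\phi,r)\mapsto\exp(-rX)\,C_{a/2}(\phi)$$
is a diffeomorphism from $\mathbb T\times\mathbb R$ onto $\mathcal B_+\setminus\{e_1\}$. In these coordinates $X=-\partial_r$, and the metric has the form
$$|g|^2(\mathrm dr-f\,\mathrm d\phi)^2+G^2\,\mathrm d\phi^2,$$
with $f$ and $G>0$ smooth.

On $r=0$, the vector $\partial_\phi$ is a positive multiple of $Jg$, while $\partial_r=cg-sJg$. This has two consequences. First, $\partial_r\cdot\partial_\phi<0$ there, so
$$f(\phi,0)>0. \tag{6}$$
Second, the orthonormal frame $\epsilon_1=\partial_r/|g|$, $\epsilon_2=(\partial_\phi+f\partial_r)/G$ satisfies $\epsilon_2=J\epsilon_1$ there, and hence everywhere.

The covector $\mathrm dr-p\,\mathrm d\phi$ has norm
$$N(\phi,r,p)=\big(|g|^{-2}+(p-f)^2/G^2\big)^{1/2}.$$
Admissible curves therefore satisfy
$$
\dot r-p\dot\phi\le-1+U\,N(\phi,r,p)\qquad\text{for all }p\in\mathbb R. \tag{7}
$$

The graph $r=h(\phi)$ of a Lipschitz function $h:\mathbb T\to\mathbb R$ separates $e_1$ from all other equilibria. With the upward normal, $W=1/N(\phi,h,h')$ on the graph. We call $h$ a *$U$-barrier* if $W\ge U$ a.e. Equivalently, on the graph,
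$$
|g|\ge U\quad\text{and}\quad |h'-f|\le k\ \text{ a.e.},\qquad\text{where }k=k_U=G\sqrt{U^{-2}-|g|^{-2}}. \tag{8}
$$

The next lemma allows two values of the damping, as needed in Section 3. The coordinates are always those of $X_\alpha$.

**Lemma 2.** *Suppose $0<U\le U_c(\alpha')$ and $\sup|X_\alpha-X_{\alpha'}|\le U/2$. Let $\mathcal R$ be the closure of the set reachable from $e_1$ with parameters $(\alpha',U)$. Then $\mathcal R=\{e_1\}\cup\{r\le h(\phi)\}$ for a Lipschitz function $h$, and $-X_{\alpha'}\cdot n\ge U$ a.e. on its graph.*

*Proof.* By continuous dependence on initial data, $(\alpha',U)$-admissible curves that start in $\mathcal R$ stay in $\mathcal R$. These include all curves with $|\dot m-X_\alpha|\le U/2$.

Suppose $\mathcal R$ contains a point outside $\mathcal B_+$. It then contains the limit of its $X_\alpha$-orbit, which is an equilibrium other than $e_1$. By Lemma 1(a) and (b), $-e_1$ is reachable. This contradicts $U\le U_c(\alpha')$.

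So $\mathcal R$ is a compact subset of $\mathcal B_+$. It contains a neighbourhood of $e_1$ and is invariant under $-\partial_r$. It therefore has the stated form, with $h$ bounded.

For some $\kappa>0$, the velocities $-\partial_r\pm\kappa\partial_\phi$ are admissible on $|r|\le\sup|h|+1$. Hence $h(\phi\pm\kappa t)\ge h(\phi)-t$ for $0\le t\le1$, and $h$ is Lipschitz. At a point of differentiability, the admissible velocity $X_{\alpha'}+Un$ cannot point out of $\mathcal R$. Thus $X_{\alpha'}\cdot n+U\le0$. ∎

**Proposition 3.** *A $U$-barrier exists if and only if $U\le U_c$. Theorem B(1) holds, and the supremum may be restricted to smooth graphs.*

*Proof.* If $U\le U_c$, Lemma 2 with $\alpha'=\alpha$ gives a $U$-barrier.

Conversely, mollify a $U$-barrier. Since $N$ is convex in $p$ and uniformly continuous on compact sets, the mollified graphs satisfy $N\le1/U+o(1)$. Thus $\min W\ge U-o(1)$ on them, and (5) gives $U\le U_c$. Taking $U=U_c$ proves the remaining assertions. ∎

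### 2.3. The points $P_\pm$

By (2), $P_+$ is a critical point of $|g|^2$. Put $w_0=(-1,1,0)/\sqrt2$. At $P_+$ we have $g=\frac a2w_0$, and the frame $(\epsilon_1,\epsilon_2)$ is
$$n_0=cw_0-se_3,\qquad \tau_0=sw_0+ce_3.$$
The quadratic part of $|g|^2$ at $P_+$, evaluated on $\xi n_0+\eta\tau_0$, is
$$
Q(\xi,\eta)=bd\,(c\eta-s\xi)^2-a^2(c\xi+s\eta)^2. \tag{9}
$$
Set
$$\lambda=\alpha^2d/a,\qquad \nu=Q(0,1)=bdc^2-a^2s^2=as^2(\lambda b-a).$$
In particular $\nu>0$ when $\lambda\ge1$.

The graph of an $a/2$-barrier $h$ meets both arcs $A_\pm$. By (3) and (8), it passes through $P_\pm$. Since $P_+$ is critical, $k=O(|\phi|)$ on the graph. Then (8) shows that near $P_+$ the graph lies in a region of the form
$$
|r-f(0,0)\phi|\le C\phi^2. \tag{10}
$$
Such a region is tangent to $\tau_0$. So if $\lambda\ge1$, there is $\kappa_0>0$ such that, in this region and for small $\phi$,
$$
|g|^2-a^2/4\ge\kappa_0\phi^2. \tag{11}
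$$
The same statements hold at $P_-$ by symmetry.

## 3. Monotonicity in the damping

Increasing $\alpha$ rotates $X$. This improves one of the two slope inequalities in (8), but may destroy the other. We restore the other by interpolating with the level curve $r=0$.

**Lemma 4.** *Let $\alpha'<\alpha$ and $U=U_c(\alpha')$, and suppose $\sup|X_\alpha-X_{\alpha'}|\le U/2$. Then there are $\theta\in(0,1)$ and a $U$-barrier $y$ for $X_\alpha$ such that, on the graph of $y$:*

* *$|y'-f|\le\theta k$ a.e.;*
* *$|g|>U$, except at $P_\pm$ in the case $U=a/2$.*

*Proof.* **Step 1: a strict one-sided inequality.** Take $h$ from Lemma 2. By continuity, $|g|\ge U$ on its whole graph.

Write $c=\cos\beta$ with $0<\beta<\pi/2$, so that $-X_\alpha=e^{-\beta J}g$. Then $X_{\alpha'}=e^{-\delta J}X_\alpha$ for some $\delta\in(0,\pi/2)$. The upward normal to the graph is $n=e^{\chi J}\epsilon_1$, where
$$\tan\chi=|g|(f-h')/G,\qquad|\chi|<\pi/2.$$
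Lemma 2 says that $|g|\cos(\chi+\delta)\ge U$. Hence $\chi+\delta\le\chi_0:=\arccos(U/|g|)$. Since $\tan\chi_0=|g|k/G$ and $\tan'\ge1$, we obtain
$$
h'\ge f-k+\delta G/|g|\quad\text{a.e. on the graph.} \tag{12}
$$

**Step 2: moving the graph off the set $|g|=U$.** We have $|g|\ge U$ on both graphs $r=0$ and $r=h$. The open region strictly between them contains no equilibrium. The path of Lemma 1(c) must therefore leave this region, so $|g|>U$ in it.

In particular, $k$ is uniformly continuous on the closed region between the graphs. By (12), if $\theta<1$ is close enough to $1$, the function $h_1=\theta h$ satisfies
$$
h_1'\ge(f-\theta k)(\phi,h_1)\quad\text{a.e.} \tag{13}
$$
By (3), $|g|>U$ on the closed region between $0$ and $h_1$, except at $P_\pm$ when $U=a/2$. In that case the graph of $h$ meets $A_\pm$ at $P_\pm$, so $h_1$ vanishes at the corresponding values of $\phi$.

**Step 3: interpolation.** Where $h_1\ne0$, consider the equation
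$$
y'=f(\phi,y)-\theta\,k(\phi,y)\,\frac{y}{h_1(\phi)},\qquad y\text{ between }0\text{ and }h_1(\phi). \tag{14}
$$
Its right side is bounded and locally Lipschitz, and its solutions satisfy $|y'-f|\le\theta k$. By (6), $0$ is a subsolution. By (13), $h_1$ is a supersolution. The region between them is therefore forward invariant where $h_1>0$, and backward invariant where $h_1<0$.

If $h_1$ has no zero, the forward or backward period map sends a compact interval continuously into itself. A fixed point gives the required periodic function $y$.

Otherwise, consider a component $(\phi_0,\phi_1)$ of $\{h_1\ne0\}$. If $h_1>0$ there, solve (14) forward from $(\phi_0+1/j,0)$. If $h_1<0$, solve it backward from $(\phi_1-1/j,0)$. Letting $j\to\infty$, Arzelà–Ascoli gives a solution on the whole component. It tends to $0$ at both ends, because $h_1$ does.

Set $y=0$ on $\{h_1=0\}$. The resulting function $y$ is Lipschitz. At almost every zero of $h_1$ we have $y'=h_1'=0$. At these points (6) and (13) give $0<f\le\theta k$, so the slope bound holds there too. ∎

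For $|p-f|\le\theta k$ we have
$$
N^2\le U^{-2}-(1-\theta^2)\big(U^{-2}-|g|^{-2}\big). \tag{15}
$$
Together with Proposition 3, this gives two conclusions in the setting of Lemma 4:

* if $U_c(\alpha')<a/2$, then $U_c(\alpha)>U_c(\alpha')$;
* if $U_c(\alpha')=a/2$, then $U_c(\alpha)=a/2$.

Since $U_c\ge ca/2$, the permitted step $\alpha-\alpha'$ is bounded below on compact subintervals of $(0,\infty)$. So both conclusions hold for all $\alpha'<\alpha$.

The definition of admissibility also gives
$$|U_c(\alpha)-U_c(\alpha')|\le\sup|X_\alpha-X_{\alpha'}|,$$
so $U_c$ is continuous.

To prove Theorem A, it remains to show that $U_c=a/2$ for some $\lambda<2$, and that $U_c<a/2$ for $\lambda=1$.

## 4. Circles, and the proof of Theorem A

### 4.1. An identity

Identify the positive orthonormal basis $(P_+,w_0,e_3)$ with the quaternions $\mathbf i,\mathbf j,\mathbf k$. In this basis,
$$
D-\frac a2I=\begin{pmatrix}0&a/2&0\\a/2&0&0\\0&0&d+a/2\end{pmatrix}.
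$$
For $K>0$, let $R=R_K(t)$ be the rotation represented by the quaternion
$$
q_K(t)=1+x\mathbf i+y\mathbf j+z\mathbf k,\qquad(x,y,z)=t\,(K,-c,s).
$$
With $\Delta=1+(1+K^2)t^2$, its matrix is
$$
R=\frac1\Delta\begin{pmatrix}
1+x^2-y^2-z^2&2(xy-z)&2(xz+y)\\
2(xy+z)&1-x^2+y^2-z^2&2(yz-x)\\
2(xz-y)&2(yz+x)&1-x^2-y^2+z^2
\end{pmatrix}. \tag{16}
$$
The curve $m_K(t)=R\mathbf i$ runs injectively along the circle of geodesic curvature $K$ that is tangent to $\tau_0$ at $P_+$. Its unit tangent is $\tau=R\tau_0$. We take $n=Rn_0$, so that $\tau=Jn$.

Since $cn+s\tau=R\mathbf j$ and $c\tau-sn=R\mathbf k$, we have
$$
W=DR\mathbf i\cdot R\mathbf j,\qquad V:=X\cdot\tau=-DR\mathbf i\cdot R\mathbf k. \tag{17}
$$
In these formulas $D$ may be replaced by $D-\frac a2I$. Inserting (16) gives
$$
\Delta^2\Big(W-\frac a2\Big)=(4d+2a)(xz-y)(yz+x)-a\big[4z^2+(1+z^2)(x^2+y^2)+(x^2-y^2)^2\big].
$$
Now $(1+z^2)(x^2+y^2)=(xz-y)^2+(yz+x)^2$. Therefore
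$$
W=\frac a2+\frac{t^2}{\Delta^2}\,p_K(t), \tag{18}
$$
where
$$
p_K(t)=4d(c+Kst)(K-cst)-a\Big[4s^2+\big(c-K+(K+c)st\big)^2+(K^2-c^2)^2t^2\Big]. \tag{19}
$$
The polynomial $p_K$ is a *concave quadratic* in $t$. Its positivity on an interval can thus be checked at the endpoints.

### 4.2. A barrier made of four circular arcs

Let $v\in(0,\frac12)$ solve $\alpha^2v^2=2-4v$. Set
$$
K_1=c+\frac{2s^2}{cv},\qquad t_1=\frac{v}{s(2-v)},\qquad K_2=c(1-v),\qquad t_2=\frac{s}{s^2+c^2v}.
$$
The half-turn $\Sigma$ about $e_1$ is represented by $\mathbf i-\mathbf j$. Quaternion multiplication gives
$$
(\mathbf i-\mathbf j)\,q_{K_2}(-t_2)=t_2\Big[c(2-v)+\Big(2s+\frac{c^2v}s\Big)\mathbf i-\frac{c^2v}s\,\mathbf j+cv\,\mathbf k\Big]=c(2-v)\,t_2\,q_{K_1}(t_1).
$$
Hence $\Sigma R_{K_2}(-t_2)=R_{K_1}(t_1)$. So the arcs $m_{K_1}([0,t_1])$ and $\Sigma m_{K_2}([-t_2,0])$ form a $C^1$ path from $P_+$ to $P_-$. Together with its image under $\Sigma$, this path forms a closed $C^1$ curve $\Gamma$.

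Put $\mu=1+\alpha^2v$. At $(K,t)=(K_2,-t_2)$ we have
$$
c+Kst=\frac{cv}{s^2\mu},\qquad K-cst=\frac{c\,[\,2-v+\alpha^2v(1-v)\,]}{\mu}, \tag{20}
$$
and the square bracket in (19) equals $(2+\alpha^2v^2)^2/\mu^2$.

**The curve $\Gamma$ separates $e_1$ from $-e_1$.** The third coordinate of $m_K(t)$ is $2t(c+Kst)/\Delta$. By (20), the path from $P_+$ to $P_-$ lies in $\{m_3>0\}$ apart from its endpoints. Its two arcs lie on distinct tangent circles, so they meet only at their junction.

Thus $\Gamma$ is a Jordan curve. It meets the great circle $m_3=0$ only at $P_\pm$, and does so transversally. It therefore separates $e_1$ from $-e_1$. Since $n_0\cdot w_0>0$, the normal $n$ points to the side of $-e_1$.

**The inequality $W\ge a/2$.** From (19) and (20),
$$
\begin{aligned}
p_{K_1}(0)&=\frac{4as^2}{\alpha^2v^2}\,\big\{(\lambda-1)\alpha^2v^2+2\lambda v-1\big\},\\
p_{K_2}(0)&=as^2\,\big\{4\lambda(1-v)-4-\alpha^2v^2\big\},\\
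p_{K_2}(-t_2)&=\frac a{\mu^2}\,\big\{4\lambda v\,[\,2-v+\alpha^2v(1-v)\,]-(2+\alpha^2v^2)^2\big\}.
\end{aligned}
$$
For $\lambda=2$, the expressions in braces equal $1$, $2-4v$ and $8v^2$. All three are positive, and they stay positive when $\alpha$ is decreased slightly.

The two arcs have the same value of $W$ at their junction. So (18) gives $p_{K_1}(t_1)>0$ as well. By concavity, $W\ge a/2$ on all of $\Gamma$. By (5), $U_c=a/2$ for some $\lambda<2$.

### 4.3. There is no $a/2$-barrier when $\lambda=1$

Let $\lambda=1$, that is, $dc^2=as^2$. By (16), the arc $m_c(t)$, $-1/s\le t\le0$, runs from $P_-$ to $P_+$. Formula (19) gives $p_c(t)=-4as^2t^2$. From (16)–(18),
$$
W=\frac a2-\frac{4as^2t^4}{\Delta^2},\qquad
V=\frac{2c|t|}{\Delta^2}\Big[as|t|\,\Delta+d(1+st)(1+s^2t^2)\Big].
$$
On this arc $\Delta\ge2t^2$. So for $-1/s\le t<0$ we have $|W|<a/2$ and $V>0$. Because $V\tau-X=Wn$, each initial subarc ending before $P_+$ can be travelled at speed $V$, with field amplitude strictly less than $a/2$.

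Suppose $U_c=a/2$. Take $\mathcal R$ and $h$ from Lemma 2, with $\alpha'=\alpha$ and $U=a/2$. The graph of $h$ passes through $P_\pm$, so $P_-\in\mathcal R$. Small $C^1$ perturbations of the subarcs above are still admissible. Hence $m_c(t)$ is an interior point of $\mathcal R$ for $-1/s<t<0$.

Near $P_+$, the arc is a smooth graph $r=\zeta(\phi)$ over $\phi\le0$. It is tangent to $\tau_0$ and is travelled with $\dot\phi>0$. We have just shown that $\zeta<h$ for $\phi<0$, whereas $\zeta(0)=h(0)=0$.

Both graphs lie in a region of the form (10). There $4/a^2-|g|^{-2}$ is at least a positive multiple of $\phi^2$, by (11), and its gradient is $O(|\phi|)$. Consequently $\partial_rk$ is bounded in this region.

By (7) with $p=f-k$, we have $\zeta'\le(f-k)(\phi,\zeta)$. By (8), we have $h'\ge(f-k)(\phi,h)$. Therefore
$$(h-\zeta)'\ge-C(h-\zeta)\quad\text{for a.e. small }\phi<0.$$
Gronwall's inequality gives $h(0)>\zeta(0)$, a contradiction. This completes the proof of Theorem A. ∎

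## 5. Proof of Theorem B(2) and B(3)

### 5.1. The upper bound in B(2)

Let $\Gamma$ be a smooth graph and $\ell=\min_\Gamma E$. Since $\Gamma$ meets $A_+\setminus\{e_2\}$, we have $\ell<a$. At a minimum point of $E$ on $\Gamma$, $g\cdot Jn=0$. So (2) and (4) give
$$
\min_\Gamma W\le c\sqrt{b\ell}\le c\sqrt{ab}. \tag{21}
$$
Proposition 3 yields $U_c\le c\sqrt{ab}$.

### 5.2. The lower bound in B(2)

The condition $\lambda\le1$ is equivalent to $c\sqrt{ab}\le a$. By monotonicity, it suffices to prove $U_c\ge c\sqrt{ab}/3$ when $\lambda\le1$.

Put $\sigma=\alpha d/3$, so that $\sigma^2\le ad/9$, and let $F=E-2\sigma m_2m_3$. Then
$$
|F-E|\le E/3,\qquad F\ge a(1-m_1^2)-\frac{\sigma^2}{d}m_2^2\ge\frac89a(1-m_1^2).
$$
So $\Gamma=\{F=a/2,\ m_1>0\}$ is a smooth Jordan curve around $e_1$, lying over an ellipse in the $(m_2,m_3)$-plane. On it,
$$\tfrac38a\le E\le\tfrac34a,\qquad m_1\ge\sqrt7/4.$$

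Let $\psi=\nabla(m_2m_3)$ and $Z=|g-\sigma\psi|$, so that $n=(g-\sigma\psi)/Z$. Direct computation gives
$$Jg\cdot\psi=m_1(am_2^2-bm_3^2),\qquad|\psi|^2=m_2^2+m_3^2-4m_2^2m_3^2.$$
Since $s\sigma=cd/3$, formula (4) gives $2ZW/c=Z^2+S$, where
$$S=|g|^2-\sigma^2|\psi|^2+\tfrac23d\,Jg\cdot\psi.$$
Using (2) and $E-a/2=2\sigma m_2m_3$, we find
$$
\begin{aligned}
S&=\frac{a^2}4+bd\,m_3^2-\sigma^2(m_2^2+m_3^2)+\frac23d\,m_1(am_2^2-bm_3^2)\\
&\ge\frac{a^2}4-\frac{ad}9m_3^2+d\Big[\frac13\,bm_3^2+\Big(\frac{\sqrt7}6-\frac19\Big)am_2^2\Big]\\
&\ge\frac{a^2}4-\frac a9E+\frac8{27}\,d\,E\ \ge\ \frac{a^2}6+\frac{ad}9\ \ge\ \frac{ab}9.
\end{aligned}
$$
Hence $W=c(Z^2+S)/(2Z)\ge c\sqrt S\ge c\sqrt{ab}/3$, and (5) concludes. ∎

### 5.3. Weak damping

Parametrize $C_\ell$ by $m_2=\sqrt{\ell/a}\cos t$ and $m_3=\sqrt{\ell/b}\sin t$. Then $|g|^2=\ell(a-\ell+d\sin^2t)$. The flow of $Jg$ has speed $|g|$ and advances $t$ at the rate $\sqrt{ab}\,m_1$. So the length element is $|g|\,w_\ell\,\mathrm dt/\sqrt{ab}$. Thus $\Phi(\ell)$ is the mean of $|g|$ over $C_\ell$ with respect to arc length.

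**Lower limit.** Fix $\ell$. Since $\Phi(\ell)-|g|$ has mean zero on $C_\ell$, there is a smooth function $\Theta$ near $C_\ell$ with
$$Jg\cdot\nabla\Theta=|g|\big(\Phi(\ell)-|g|\big)\quad\text{on }C_\ell.$$
For small $\alpha$, the curve $\{E-2\alpha\Theta=\ell\}$ is $O(\alpha)$-close to $C_\ell$. On it,
$$
W=\frac{c\,\big(|g|^2+Jg\cdot\nabla\Theta-\alpha\,g\cdot\nabla\Theta\big)}{|g-\alpha\nabla\Theta|}=c\,\big(\Phi(\ell)+O(\alpha)\big).
$$
By (5), $\liminf_{\alpha\to0} U_c/\alpha\ge\Phi(\ell)$.

**Upper limit.** For $\alpha<1/2$, choose a smooth graph $\Gamma$ with
$$W\ge(1-\alpha)U_c\ge ca/4.$$
Let $L$ be its length and $\Omega$ the side containing $e_1$. We integrate (4) over $\Gamma$. The term $g\cdot Jn$ is half the tangential derivative of $E$, so it integrates to zero. Hence
$$
(1-\alpha)\,U_c\,L\le c\int_\Omega\operatorname{div}g. \tag{22}
$$
In particular $L\le C$, with $C$ independent of $\alpha$.

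Since $W>0$, formula (4) shows that the tangential derivative of $E$ is at least $-C\alpha$. As $\Gamma$ is closed, it follows that
$$\ell\le E\le\ell+C\alpha\quad\text{on }\Gamma,\qquad\text{where }\ell=\min_\Gamma E.$$
By (21), $a^2/(16b)\le\ell<a$. So the length of $C_\ell$ is bounded below.

The connected set $\Omega_\ell=\{E<\ell,\ m_1>0\}$ lies in $\Omega$, and $-\Omega_\ell$ lies outside $\Omega$. Every component of $\{E>\max_\Gamma E\}$ contains $e_3$ or $-e_3$, so it also lies outside $\Omega$. Therefore
$$\Omega\setminus\Omega_\ell\subset\{\ell\le E\le\ell+C\alpha\}.$$
The area of this band tends to zero uniformly in $\ell$, because every level set of $E$ has area zero. Thus
$$\int_\Omega\operatorname{div}g=\int_{C_\ell}|g|+o(1).$$

Almost every great circle that meets the conic $C_\ell$ meets it exactly twice and enters $\Omega_\ell$. Such a circle also enters $-\Omega_\ell$, so it meets $\Gamma$ at least twice. By Crofton's formula, $L\ge\operatorname{length}(C_\ell)$.

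Now (22) gives $(1-\alpha)U_c/c\le\Phi(\ell)+o(1)$. This proves Theorem B(3). ∎

## 6. Proof of Theorem C

Let $\alpha>\alpha_*$. Then $\lambda>1$ and $\nu>0$. Write $U=a/2+\varepsilon$ and $q=abd/\nu$. In our time variable the minimal time is $T=\mathcal T_U/s$, and the claim is
$$T\sim\frac{\pi}{\sqrt{q\varepsilon}}.$$

Near $P_+$, choose a smooth first integral $\xi$ of the nonvanishing field $JX$, with $\xi(P_+)=0$ and $\nabla\xi(P_+)=n_0$. Then
$$\nabla\xi=-|\nabla\xi|\,X/|g|.$$
Complete $\xi$ to coordinates $(\xi,\eta)$ centred at $P_+$, with $\nabla\eta(P_+)=\tau_0$.

The form (9) has determinant $-a^2bd$. Completing the square gives
$$
|g|-\frac a2=\frac\nu a(\eta-\omega\xi)^2-q\xi^2+O(|\xi|^3+|\eta|^3),\qquad \omega=\frac{cs(bd+a^2)}{\nu}>0. \tag{23}
$$
Fix $\kappa\in(0,1)$.

### 6.1. Upper bound

Let $\gamma(\xi)$ be the curve $\eta=\omega\xi$. Travel along it with $\dot\xi=(1-\kappa)(\varepsilon+q\xi^2)$. As $(\varepsilon,\xi)\to0$,
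$$
|\dot m-X|^2-|g|^2=\frac{2|g|}{|\nabla\xi|}\dot\xi+|\gamma'|^2\dot\xi^2=(a+o(1))\,\dot\xi,
$$
while by (23),
$$U^2-|g|^2=(a+o(1))(\varepsilon+q\xi^2).$$
So for a small fixed $\delta>0$ and all small $\varepsilon$, this motion is admissible on $|\xi|\le\delta$. It takes time at most $\pi/\big((1-\kappa)\sqrt{q\varepsilon}\big)$.

At both endpoints $\gamma(\pm\delta)$ we have $|g|<a/2$. Also
$$E(\gamma(\xi))=a/2+a(c+s\omega)\xi+O(\xi^2),$$
so $E<a/2$ at $\gamma(-\delta)$ and $E>a/2$ at $\gamma(\delta)$.

By (2), the set $\{|g|<a/2\}$ does not meet $\{E=a/2\}$. By Lemma 1(c), its component containing $\gamma(-\delta)$ therefore contains $e_1$. Likewise, its component containing $\gamma(\delta)$ contains an equilibrium other than $e_1$.

By Lemma 1(a) and (b), we can go from $e_1$ to $\gamma(-\delta)$, and from $\gamma(\delta)$ to $-e_1$, with amplitude $a/2$. The time needed does not depend on $\varepsilon$. Hence
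$$\limsup_{\varepsilon\to0}T\sqrt{q\varepsilon}\le\frac{\pi}{1-\kappa}.$$

### 6.2. Lower bound

We show that every switching trajectory must make a full passage close to $P_+$ or $P_-$.

Apply Lemma 4 with $\alpha'\in[\alpha_*,\alpha)$ close to $\alpha$. This gives an $a/2$-barrier $y$ and a number $\theta<1$. Put
$$F=r-y(\phi),\qquad\rho=\operatorname{dist}(m,\{P_+,P_-\}).$$

**Step 1: a differential inequality.** We claim that there are $\delta_0,\kappa_1,C>0$ such that admissible curves satisfy
$$
\dot F\le-\kappa_1\rho^2+C(F^2+\varepsilon)\qquad\text{a.e. where }|F|\le\delta_0. \tag{24}
$$
Let $I(\phi)=[f-\theta k,\,f+\theta k]$, evaluated at $(\phi,y(\phi))$ with $k=k_{a/2}$. The endpoints of this interval are continuous in $\phi$. So every limit of difference quotients of $y$ at $\phi$ lies in $I(\phi)$. By (7),
$$\dot F\le-1+U\bar N,\qquad \bar N(\phi,r)=\max_{p\in I(\phi)}N(\phi,r,p).$$
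By (15), the continuous function $\bar N$ is less than $2/a$ on the graph, except at $P_\pm$. This proves (24) outside any fixed neighbourhood of $P_\pm$, for suitable $\delta_0$ and $\kappa_1$.

Near $P_+$, (11) and (15) give $\bar N^2\le4/a^2-\kappa_2\phi^2$ on the graph, for some $\kappa_2>0$. For $p\in I(\phi)$, both $\nabla|g|$ and $p-f$ are $O(|\phi|+|F|)$. Hence so is $\partial_r(N^2)$. Integrating in $r$ from the graph,
$$
\bar N^2\le\frac4{a^2}-\kappa_2\phi^2+C|F|\,(|\phi|+|F|)\le\frac4{a^2}-\frac{\kappa_2}2\phi^2+C'F^2.
$$
Since $\rho^2=O(\phi^2+F^2)$, this gives (24) near $P_+$. The argument at $P_-$ is the same.

**Step 2: localization.** Fix a small $\delta\le\delta_0$ and let $\varepsilon\le\delta^2$. Every admissible curve from $e_1$ to $-e_1$ has a time interval $[t_-,t_+]$ with
$$F(t_\pm)=\pm\delta,\qquad |F|\le\delta\ \text{ on }[t_-,t_+].$$
By (24), there is $C_1$, independent of $\delta$, such that on this interval
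$$\dot F\le-\kappa_1\rho^2/2\quad\text{wherever }\rho\ge C_1\delta.$$
The function $F$ cannot be strictly decreasing just after $t_-$ or just before $t_+$. So $\rho(t_\pm)\le C_1\delta$.

Let $\rho_*$ be the maximum of $\rho$ on $[t_-,t_+]$, and suppose $\rho_*\ge2C_1\delta$. The speed is bounded, so $\rho\ge\rho_*/2$ on a subinterval of length at least $\rho_*/C$. On that subinterval $F$ drops by at least $\kappa_1\rho_*^3/(8C)$. This drop is at most $2\delta$. In all cases, therefore, $\rho_*=O(\delta^{1/3})$.

For small $\delta$, the curve thus stays close to just one of the two points during $[t_-,t_+]$. We may assume it is $P_+$.

**Step 3: the passage time.** By (10), $F=\frac2a\xi+O(\rho^2)$ near $P_+$. For small $\delta$ it follows that
$$\xi(t_-)\le-a\delta/4,\qquad\xi(t_+)\ge a\delta/4.$$
If $\delta$ is small enough in terms of $\kappa$, then (23) gives, on $[t_-,t_+]$,
$$\dot\xi\le|\nabla\xi|\,(U-|g|)\le(1+\kappa)(\varepsilon+q\xi^2).$$
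Therefore
$$
T\ge\frac1{1+\kappa}\int_{-a\delta/4}^{a\delta/4}\frac{\mathrm d\xi}{\varepsilon+q\xi^2}=\frac{\pi+o(1)}{(1+\kappa)\sqrt{q\varepsilon}}\qquad(\varepsilon\to0).
$$

Letting $\kappa\to0$ in the two bounds gives $T\sim\pi/\sqrt{q\varepsilon}$. Finally, $\mathcal T_U=sT$ and $1/q=s^2(\alpha^2bd-a^2)/(abd)$. This proves Theorem C. ∎

## References

1. F. Alouges, K. Beauchard, *Magnetization switching on small ferromagnetic ellipsoidal samples*, ESAIM Control Optim. Calc. Var. 15 (2009), 676–711.
2. M. H. A. Badarneh, G. J. Kwiatkowski, P. F. Bessarab, *Reduction of energy cost of magnetization switching in a biaxial nanoparticle by use of internal dynamics*, arXiv:2210.13514.
3. B. Bonnard, O. Cots, Y. Privat, E. Trélat, *Zermelo navigation on the sphere with revolution metrics*, hal-04433828 (2024).
4. R. Côte, C. Courtès, G. Ferrière, Y. Privat, *Minimal time of magnetization switching in small ferromagnetic ellipsoidal samples*, J. Éc. polytech. Math. 12 (2025), 147–184; arXiv:2301.03839.
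5. G. F. D. Duff, *Limit-cycles and rotated vector fields*, Ann. of Math. 57 (1953), 15–31.
6. E. C. Stoner, E. P. Wohlfarth, *A mechanism of magnetic hysteresis in heterogeneous alloys*, Phil. Trans. R. Soc. A 240 (1948), 599–642.
7. Z. Z. Sun, X. R. Wang, *Fast magnetization switching of Stoner particles: a nonlinear dynamics picture*, Phys. Rev. B 71 (2005), 174430.
8. Z. Z. Sun, X. R. Wang, *Theoretical limit of the minimal magnetization switching field and the optimal field pulse for Stoner particles*, Phys. Rev. Lett. 97 (2006), 077205.
9. X. R. Wang, P. Yan, J. Lu, C. He, *Euler equation of the optimal trajectory for the fastest magnetization reversal of nano-magnetic structures*, arXiv:0712.2101.
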